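\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\landau}{O}
\DeclareMathOperator{\RE}{Re}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title{Convergence of Discrete Curvature Circles from Parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  M\"uller and Vaxman used cross-ratios to attach a circle to four
  consecutive vertices of a polygon, and showed that on a sampled curve it
  approximates the curvature circle to second order. We give a short proof
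  of their theorem. An inversion turns the four samples into a
  parallelogram, up to a small error, and on parallelograms the
  construction is explicit. The same argument works in the plane and in
  space. It includes points of vanishing curvature and raises the
  approximation order of the inserted edge point from three to four.
\end{abstract}

\maketitle

\section{Introduction}

In geometry processing and computer vision a curve is usually known only
through sample points, and its curvature has to be estimated from a few
neighboring samples~\cite{boutin,langer}. Discrete differential geometry
asks in addition that such a notion keep the symmetries of its smooth
model~\cite{bobenko-suris,hoffmann}. For the curvature circle these are the
M\"obius transformations.

M\"uller and Vaxman~\cite{mv} meet both demands. They apply a point
insertion rule from M\"obius invariant subdivision~\cite{vmw} to the cyclic
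permutations of four consecutive vertices and obtain four concyclic points.
Their main result~\cite[Thm.~7]{mv} says that, on a sampled curve, the
circle through these points approximates the curvature and the curvature
center to second order, and that one of the points approximates the curve
point to third order. Their proof, the only one we know of, expands the
cross-ratios, their square roots and the inserted points into series. These
are substituted into the formula for the circumcenter, whose numerator and
denominator both vanish in the limit. Space curves are treated by a further
argument with the osculating sphere~\cite[Thm.~28]{mv}.

We expand only the curve. After an inversion centered at the curve point,
a translation and a scaling, samples with step size $2\eps$ have the form
\[
  (-y, -x, x, y) + \landau(\eps^3).
\]
For a parallelogram $(-y,-x,x,y)$ two of the inserted points are exactly
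$\infty$ and $0$. Since the four transformed samples stay apart as
$\eps \to 0$, smoothness of the rule alone bounds the error. The curvature
is then read off from a straight line, so no circumcenter has to be
computed. We obtain all assertions of the two theorems, with fourth order
for the curve point. The curvature estimate also holds at inflection
points, where the computation in~\cite{mv} would divide by zero. The
discrete torsion of~\cite{mv} is not treated here.

The ingredients are known. That a quadrilateral is M\"obius equivalent to a
parallelogram, and that the center and $\infty$ are then inserted points,
is observed in~\cite[Sec.~6]{mv}, though not used there for convergence.
Alexa~\cite{alexa} uses the same normal form to study the harmonic center
of a quadrilateral. Our normalization of the curve is a version of the
classical osculating M\"obius transformation (see e.g.~\cite{thurston}).
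Bobenko and Tsarev~\cite{bobenko-tsarev} combine a M\"obius normalization
with a central symmetry to get second order estimates for principal
directions. What we add is the reduction of the convergence theorem to the
parallelogram.

After fixing notation (Sec.~\ref{sec:prel}) we prove the theorem for planar
curves (Sec.~\ref{sec:planar}) and check that the proof applies to space
curves (Sec.~\ref{sec:space}). We use the definitions of~\cite{mv} but none
of its results.

\section{Preliminaries}
\label{sec:prel}

\subsection{Inversion}

In $\R^2 \cong \C$ and in $\R^3$ we write $x^* := x/|x|^2$ for the
\emph{inversion}, with $0^* = \infty$ and $\infty^* = 0$. It maps circles
to circles, where straight lines count as circles through $\infty$. Its
differential at a unit vector $T$ is $\xi \mapsto \xi - 2\la \xi,T\ra T$,
and for nonzero vectors $x,y$ and real $t \neq 0$ we have
\begin{equation}
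  \label{eq:inv}
  (tx)^* = \frac{x^*}{t},
  \qquad
  |x^* - y^*| = \frac{|x-y|}{|x|\,|y|}.
\end{equation}

The \emph{curvature vector} of a circle with center $m$ at one of its
points $p$ is $K := (m-p)^*$. Thus the radius is $1/|K|$ and $m = p + K^*$.
For a straight line we set $K := 0$.

\begin{lem}
  \label{lem:line}
  Let a circle have unit tangent vector $T$ and curvature vector $K$ at a
  finite point $p$. Then each of its points $z \neq p$ satisfies
  $(z-p)^* \in \frac12 K + \R T$.
\end{lem}
\begin{proof}
  Assume $p = 0$. For a straight line the claim is clear. Otherwise $z^*$
  lies in the span of the orthogonal vectors $m$ and $T$, and
  $|z-m|^2 = |m|^2$ says $\la z^*, m\ra = \frac12$.
\end{proof}

\subsection{Cross-ratio}

The \emph{cross-ratio} of four distinct complex numbers is
\[
  \crr(a,b,c,d) := (a-b)(b-c)^{-1}(c-d)(d-a)^{-1}.
\]
In its last argument it extends continuously to a bijection of
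$\C \cup \{\infty\}$. For $q \notin \R_{\leq 0}$ we denote by $\sqrt q$ the
principal square root, i.e., the one with positive real part. It depends
smoothly on $q$.

\subsection{Smooth and discrete curves}

A curve $s$ with $s' \neq 0$ has the unit tangent vector $T = s'/|s'|$. Its
\emph{curvature vector} $\kappa N$ is the component of $s''/|s'|^2$
orthogonal to $T$. In the plane $N = iT$ and $\kappa$ has a sign. In space
$\kappa \geq 0$, and the unit vectors $N$ and $B = T \times N$ are defined
where $\kappa \neq 0$. A \emph{discrete curve} is a sequence of points
$\gamma_k$, $k \in \Z$.

\section{Curvature Circles of Planar Curves}
\label{sec:planar}

\subsection{The insertion rule in $\C$}

The rule of~\cite{mv} assigns to four pairwise distinct points a weighted
mean of the two middle ones:
\begin{equation}
  \label{eq:rule}
  f(a,b,c,d) := (1+\lambda)^{-1}(b + \lambda c),
  \qquad
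  \lambda := (b-a)(c-a)^{-1}\sqrt q,
  \qquad
  q := \crr(c,a,b,d),
\end{equation}
with $f = \infty$ if $\lambda = -1$. Equivalently,
$(b-f)(f-c)^{-1} = \lambda$, that is,
\begin{equation}
  \label{eq:cr}
  \crr(c,a,b,f) = -\sqrt q.
\end{equation}
We call a quadruple of distinct points \emph{admissible} if
$q \notin \R_{\leq 0}$ for each of its four cyclic permutations. This is an
open condition, and we will see that fine samplings satisfy it. The
\emph{inserted points} of the quadruple are
\[
  p_{ab} = f(d,a,b,c),\quad
  p_{bc} = f(a,b,c,d),\quad
  p_{cd} = f(b,c,d,a),\quad
  p_{da} = f(c,d,a,b).
\]

\begin{lem}
  \label{lem:rule}
  Let $Q$ be an admissible quadruple.
  \begin{enumerate}
    \item Let $M$ be a translation, a scaling by a nonzero real number, or
      the inversion. If the points of $M(Q)$ are finite, then $M(Q)$ is
      admissible and $f(M(Q)) = M(f(Q))$.
    \item If $f(Q) \neq \infty$, then $f$ is smooth near $Q$. If
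      $f(Q) = \infty$, then $f^*$ is smooth near $Q$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Translations and scalings preserve cross-ratios and the inversion
  conjugates them. Both operations respect admissibility
  and~\eqref{eq:cr}, which gives (i). For (ii), note that $\lambda$ is
  smooth. So $f$ is smooth where $\lambda \neq -1$. At $\lambda = -1$ we
  have $b + \lambda c \neq 0$, so $f^{-1} = (b+\lambda c)^{-1}(1+\lambda)$
  and its conjugate $f^*$ are smooth.
\end{proof}

By a \emph{parallelogram} we mean a quadruple $(a,b,c,d) = (-y,-x,x,y)$,
possibly collinear. Its diagonals are $bc$ and $da$.

\begin{lem}
  \label{lem:par}
  An admissible parallelogram has $\{p_{bc}, p_{da}\} = \{0,\infty\}$. If
  $|x| > |y|$, then $p_{bc} = \infty$ and $p_{da} = 0$.
\end{lem}
\begin{proof}
  Set $r := (x+y)(x-y)^{-1}$. For both points~\eqref{eq:rule} gives
  $q = r^2$, with weight $\lambda = -r^{-1}\sqrt q$ for $p_{bc}$ and
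  $\lambda = r^{-1}\sqrt q$ for $p_{da}$. As $\sqrt q = \pm r$, one weight
  is $-1$ and yields $\infty$, and the other is $1$ and yields the
  midpoint $0$. If $|x| > |y|$, then
  $\RE r = (|x|^2 - |y|^2)/|x-y|^2 > 0$ and $\sqrt q = r$.
\end{proof}

The parallelogram also shows that the circle in question exists
(cf.~\cite[Thm.~2]{mv}).

\begin{cor}
  \label{cor:circle}
  The inserted points of an admissible quadruple lie on a unique circle.
\end{cor}
\begin{proof}
  At $a,b,c,d$ the function $\crr(c,a,b,\cdot)$ has the values
  $1,0,\infty,q$, none of which is $-\sqrt q$. So $p_{bc}$ differs from
  these points, and by Lemma~\ref{lem:rule}\,(i) we may assume
  $p_{bc} = \infty$. In general
  \[
    \lambda^2 = \frac{(b-a)(b-d)}{(c-a)(c-d)},
  \]
  so $\lambda = -1$ forces $a + d = b + c$. After a translation we have a
  parallelogram, and $p_{da} = 0$ by Lemma~\ref{lem:par}. For
  $p_{cd} = f(-x,x,y,-y)$ the same formula gives $\lambda^2 = x/y$, hence
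  $p_{cd} = \lambda y$ and $p_{cd}^2 = xy \neq 0$. Likewise
  $p_{ab}^2 = xy$. So the circle is the line through $0$ and $p_{cd}$.
\end{proof}

\subsection{Convergence for planar curves}

\begin{defn}[\cite{mv}]
  \label{def:circle}
  The \emph{discrete curvature circle} $k_i$ of a discrete curve $\gamma$
  is the circle through the inserted points of
  $(\gamma_{i-1},\gamma_i,\gamma_{i+1},\gamma_{i+2})$. We denote its center
  by $m_i$ and its reciprocal radius, the \emph{discrete curvature}, by
  $\kappa_i$. For a straight line $\kappa_i = 0$.
\end{defn}

\begin{thm}
  \label{thm:main}
  Let $s: \R \to \C$ be of class $C^4$ with $s'(u) \neq 0$, and let
  $\gamma_k := s(u + (2k-1)\eps)$. For all small $\eps \neq 0$ the
  quadruple $(a,b,c,d) = (\gamma_{-1},\gamma_0,\gamma_1,\gamma_2)$ is
  admissible, and as $\eps \to 0$,
  \[
    \kappa_0 = |\kappa(u)| + \landau(\eps^2),
    \qquad
    p_{bc} = s(u) + \landau(\eps^4).
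  \]
  If $\kappa(u) \neq 0$, so that the smooth curvature center exists, then
  also
  \[
    m_0 = s(u) + \frac{1}{\kappa(u)} N(u) + \landau(\eps^2).
  \]
\end{thm}

\begin{proof}
  A translation and an affine change of parameter, which multiplies $\eps$
  by a constant, let us assume $u = 0$, $s(0) = 0$ and $|s'(0)| = 1$. We
  write $T, \kappa N, s'', s'''$ for the values at $0$.

  \emph{Step 1: The inverted samples are almost a parallelogram.}
  We have
  $s(t)/t = T + \frac t2 s'' + \frac{t^2}{6} s''' + \landau(t^3)$, and the
  inversion is smooth near $T$. Hence
  \[
    s(t)^* = \frac1t \Big(\frac{s(t)}{t}\Big)^*
    = \frac Tt + h + t w + \landau(t^2),
    \qquad
    h = \tfrac12 s'' - \la s'',T\ra T,
  \]
  with a vector $w$ whose value we do not need. The component of $h$
  orthogonal to $T$ is $\frac12 \kappa N$. The M\"obius transformation
  $M(z) := \eps\,(z^* - h)$ takes the four samples to
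  \[
    M(s(j\eps)) = \frac Tj + j \eps^2 w + \landau(\eps^3),
    \qquad j = -3,-1,1,3.
  \]
  The first two terms are odd in $j$, so they form a parallelogram
  $P_\eps$. Thus the quadruple $Q_\eps$ of transformed samples satisfies
  \begin{equation}
    \label{eq:close}
    Q_\eps = P_\eps + \landau(\eps^3),
    \qquad
    P_\eps = P_0 + \landau(\eps^2),
    \qquad
    P_0 = (-T/3,\,-T,\,T,\,T/3).
  \end{equation}

  \emph{Step 2: The inserted points.}
  The cyclic permutations of $P_0$ have $q = 4, \frac43, 4, \frac43$, so
  $P_0$ is admissible. For small $\eps$ so are $P_\eps$, $Q_\eps$ and, by
  Lemma~\ref{lem:rule}\,(i), the samples. Consider $p_{bc}^*$, $p_{da}$ and
  $p_{cd}$ as functions of the quadruple. By Lemma~\ref{lem:par} the first
  two vanish at $P_0$ and at $P_\eps$. At $P_0$ the third has weight
  $\lambda = \sqrt3$ and value $T/\sqrt3$. By Lemma~\ref{lem:rule}\,(ii)
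  all three are Lipschitz on a fixed neighborhood of $P_0$. We evaluate
  them at $Q_\eps$. For the inserted points of the samples,
  \eqref{eq:close} and Lemma~\ref{lem:rule}\,(i) then give
  \[
    M(p_{bc})^* = \landau(\eps^3),
    \qquad
    M(p_{da}) = \landau(\eps^3),
    \qquad
    M(p_{cd}) = \frac{T}{\sqrt3} + \landau(\eps^2).
  \]
  Now $z^* = h + M(z)/\eps$. In particular $|p_{bc}^*|$ is at least a
  positive constant times $\eps^{-4}$. Therefore
  \begin{equation}
    \label{eq:points}
    p_{bc} = \landau(\eps^4),
    \qquad
    p_{da}^* = h + \landau(\eps^2),
    \qquad
    p_{cd}^* = h + \frac{T}{\sqrt3\,\eps} + \landau(\eps).
  \end{equation}

  \emph{Step 3: The circle.}
  Write $p := p_{bc}$. For $z = p_{da}$ and $z = p_{cd}$,
  \eqref{eq:points} bounds $|z|$ and $|z-p|$ below by a positive constant
  times $|\eps|$. So~\eqref{eq:inv} gives
  $(z-p)^* = z^* + \landau(\eps^2)$, which holds trivially if $z = \infty$.
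  Hence
  \[
    X := (p_{da} - p)^* = h + \landau(\eps^2),
    \qquad
    Y := (p_{cd} - p)^* = h + \frac{T}{\sqrt3\,\eps} + \landau(\eps).
  \]
  Let $T_0$ and $K_0$ be the unit tangent vector and the curvature vector
  of $k_0$ at $p$. By Lemma~\ref{lem:line}, $X$ and $Y$ lie on the line
  $\frac12 K_0 + \R T_0$. Since
  $\sqrt3\,\eps\,(Y - X) = T + \landau(\eps^2)$, we get, with $k_0$
  suitably oriented,
  \begin{equation}
    \label{eq:TK}
    T_0 = T + \landau(\eps^2),
    \qquad
    K_0 = 2\big(X - \la X,T_0\ra T_0\big) = \kappa N + \landau(\eps^2).
  \end{equation}
  Thus $\kappa_0 = |K_0| = |\kappa| + \landau(\eps^2)$, and
  $m_0 = p + K_0^* = \frac1\kappa N + \landau(\eps^2)$ if $\kappa \neq 0$.
\end{proof}

\section{Curvature Circles of Space Curves}
\label{sec:space}

The proof of Theorem~\ref{thm:main} consists of vector operations and of
the properties of $f$ established before it. So it suffices to check these
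properties in space.

\subsection{The insertion rule in $\HH$}

Following~\cite{mv}, we regard $\R^3$ as the imaginary part of the
quaternions $\HH$, so that $x^* = -x^{-1}$ on $\R^3$. The cross-ratio, the
rule~\eqref{eq:rule} and admissibility are defined as before, with the
factors in the order written, and~\eqref{eq:cr} again characterizes $f$.
For $q \notin \R_{\leq 0}$ the unique square root with positive real part
is the smooth function
\begin{equation}
  \label{eq:root}
  \sqrt q = \frac{q + |q|}{\sqrt{2(|q| + \RE q)}}.
\end{equation}

\begin{lem}
  \label{lem:space}
  The inserted points of an admissible quadruple in $\R^3$ lie in
  $\R^3 \cup \{\infty\}$. Lemmas~\ref{lem:rule} and~\ref{lem:par} and
  Corollary~\ref{cor:circle} hold for such quadruples.
\end{lem}
\begin{proof}
  The proofs of Lemma~\ref{lem:rule}\,(ii) and Lemma~\ref{lem:par} do not
  use commutativity. Translations and real scalings still preserve
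  cross-ratios. From
  $x^{-1} - y^{-1} = x^{-1}(y-x)y^{-1} = y^{-1}(y-x)x^{-1}$ we get
  \[
    \crr(c^{-1},a^{-1},b^{-1},z^{-1}) = c^{-1} \crr(c,a,b,z)\, c,
  \]
  by continuity also for $z = 0,\infty$, and~\eqref{eq:root} shows
  $\sqrt{c^{-1} q c} = c^{-1}\sqrt q\, c$. So $z \mapsto -z^{-1}$ respects
  admissibility and~\eqref{eq:cr}. This gives Lemma~\ref{lem:rule}\,(i),
  with the inversion extended to $\HH \cup \{\infty\}$ by
  $z \mapsto -z^{-1}$.

  The four given points lie on a sphere or a plane. By inverting about a
  further point of it and translating, we may assume that they lie in a
  plane through $0$. Let $n$ be a unit normal of this plane and $e$ a unit
  vector in it. Then $\R + \R n$ is a copy of $\C$, and $z \mapsto ze$ maps
  it isometrically onto the plane. The factor $e$ cancels in $q$ and
  $\lambda$, so $f(z_1e,z_2e,z_3e,z_4e) = f(z_1,z_2,z_3,z_4)\,e$. Hence the
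  inserted points lie in the plane or at $\infty$, and on a unique circle
  by Corollary~\ref{cor:circle}.
\end{proof}

\subsection{Convergence for space curves}

By Lemma~\ref{lem:space}, Definition~\ref{def:circle} applies to space
curves. The \emph{discrete Frenet frame} of~\cite{mv} is the Frenet frame
of $k_0$ at $p_{bc}$. It consists of $T_0$, $N_0 = K_0/|K_0|$ and
$B_0 = T_0 \times N_0$.

\begin{thm}
  Theorem~\ref{thm:main} holds for curves $s: \R \to \R^3$. If
  $\kappa(u) \neq 0$ and $k_0$ is suitably oriented, then moreover
  $(T_0,N_0,B_0) = (T(u),N(u),B(u)) + \landau(\eps^2)$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:space} the proof of Theorem~\ref{thm:main} applies word
  for word. The claim about the frame follows from~\eqref{eq:TK}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{alexa}
M.~Alexa.
The discrete harmonic center of a quadrilateral.
arXiv:2609.00917, 2026.

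\bibitem{bobenko-suris}
A.~I. Bobenko and Yu.~B. Suris.
\emph{Discrete Differential Geometry: Integrable Structure}.
Amer. Math. Soc., 2008.

\bibitem{bobenko-tsarev}
A.~I. Bobenko and S.~P. Tsarev.
Curvature line parametrization from circle patterns.
arXiv:0706.3221, 2007.

\bibitem{boutin}
M.~Boutin.
Numerically invariant signature curves.
\emph{Int. J. Comput. Vision}, 40, 2000.

\bibitem{hoffmann}
T.~Hoffmann.
\emph{Discrete Differential Geometry of Curves and Surfaces}.
Lecture notes, Kyushu University, 2009.

\bibitem{langer}
T.~Langer, A.~Belyaev, and H.-P. Seidel.
Asymptotic analysis of discrete normals and curvatures of polylines.
In \emph{Proc. Spring Conference on Computer Graphics}, 2005.

\bibitem{mv}
C.~M\"uller and A.~Vaxman.
Discrete curvature and torsion from cross-ratios.
\emph{Ann. Mat. Pura Appl.}, 2021. doi:10.1007/s10231-021-01065-x.
Cited with the numbering of arXiv:2008.13236.

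\bibitem{thurston}
W.~P. Thurston.
Zippers and univalent functions.
In \emph{The Bieberbach Conjecture}. Amer. Math. Soc., 1986.

\bibitem{vmw}
A.~Vaxman, C.~M\"uller, and O.~Weber.
Canonical M\"obius subdivision.
\emph{ACM Trans. Graph.}, 37(6), 2018.

\end{thebibliography}

\end{document}
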